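# A short proof of the Simonov–Woracek theorem on the spectral multiplicity of selfadjoint couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simonov and Woracek described the local spectral multiplicity of a selfadjoint coupling of $n$ edges under a generic interface condition. We give a short proof of their full theorem. It rests on one elementary lemma about the identity $\operatorname{Im}M=(A+BM)^*(\operatorname{Im}\tilde M)(A+BM)$, applied to the coupling and to its inverse. The argument also gives bounds for non-generic interface conditions, and it shows that the hypothesis on artificial edges can be dropped.

## 1. Introduction

### 1.1. Setting

A *Herglotz function* is an analytic function $M:\mathbb C\setminus\mathbb R\to\mathbb C^{n\times n}$ with $M(\bar z)=M(z)^*$ and $\operatorname{Im}M(z)\ge0$ for $\operatorname{Im}z>0$. It has a unique representation
$$
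M(z)=\alpha+\beta z+\int\frac{1+tz}{t-z}\,d\Omega(t), \tag{1}
$$
where $\alpha=\alpha^*$, $\beta\ge0$, and $\Omega$ is a finite positive matrix measure. We write $\lambda$ for Lebesgue measure and $\sim$ for mutual absolute continuity. The subscripts $ac$ and $s$ refer to the Lebesgue decomposition with respect to $\lambda$.

We use the setting of [SW24]; see [DHMS, BHS] for boundary relations. Each *edge* $l=1,\dots,n$ is of one of two kinds.

- A *genuine* edge is a closed simple symmetric operator $S_l$ in a Hilbert space $H_l$, with deficiency indices $(1,1)$ and possibly nondense domain, together with an ordinary boundary triplet $\Gamma_l:S_l^*\to\mathbb C^2$.
- An *artificial* edge has $H_l=\{0\}$ and $\Gamma_l=\{0\}^2\times\{(a,m_la):a\in\mathbb C\}$, where $m_l$ is a real constant.

Let $H$, $S$, $\Gamma_0$ be the direct sums. For nonreal $z$ and $a\in\mathbb C^n$ there are unique $f=\gamma(z)a$ and $b=M_0(z)a$ with $((f,zf),(a,b))\in\Gamma_0$. The Weyl function $M_0=\operatorname{diag}(m_1,\dots,m_n)$ is Herglotz, and Green's identity gives
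$$
\operatorname{Im}M_0(z)=(\operatorname{Im}z)\,\gamma(z)^*\gamma(z). \tag{2}
$$
In particular, $\operatorname{Im}m_l(z)/\operatorname{Im}z>0$ on genuine edges.

Let $A,B\in\mathbb C^{n\times n}$ and $r=\operatorname{rank}B$. The hypotheses, labelled as in [SW24], are:

- **(D3)** $AB^*=BA^*$ and $\operatorname{rank}(A,B)=n$.
- **(D4)** Any $r$ distinct columns of $B$ are linearly independent.
- **(D5)** At least $r$ edges are genuine.

Under (D3), the coupling is the selfadjoint relation
$$
L_{A,B}=\{(f,g):((f,g),(a,b))\in\Gamma_0\text{ for some }a,b\text{ with }Aa+Bb=0\}.
$$
The uncoupled relation is $L_0=L_{I,0}$. Let $N_{A,B}$ and $N_0$ be the spectral multiplicity functions of their operator parts.

Fix a $J$-unitary matrix $w$ with first block row $(A,B)$, where $J=i\begin{pmatrix}0&I\\-I&0\end{pmatrix}$. The condition $w^*Jw=J$ says that $w$ preserves the form $(a,b)\mapsto\operatorname{Im}\langle b,a\rangle$. It also gives
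$$
w=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad
w^{-1}=\begin{pmatrix}D^*&-B^*\\-C^*&A^*\end{pmatrix}. \tag{3}
$$
The boundary relation $w\circ\Gamma_0$ has Weyl function
$$
M_w=(C+DM_0)(A+BM_0)^{-1}.
$$
We check in §3.3 that this inverse exists under (D4) and (D5). Let $\Omega_0,\Omega_w$ be the measures of $M_0,M_w$ in (1). Put $\mu=\operatorname{tr}\Omega_0$ and $\rho=\operatorname{tr}\Omega_w$, and let $\rho_s=\rho_{s,ac}+\rho_{s,s}$ be the Lebesgue decomposition of $\rho_s$ with respect to $\mu$.

**Theorem A** ([SW24, Theorem 4.3]). *Assume (D3)–(D5). Then:*

- **(S1)** $\rho_{ac}\sim\mu_{ac}$, *and* $N_{A,B}=N_0$ *holds* $\rho_{ac}$*-a.e.*
- **(S2)** $\mathbf 1_{\{N_0=r\}}\,\rho_{s,ac}=0$.
- **(S3)** $\mathbf 1_{\{N_0>r\}}\,\rho_{s,ac}\sim\mathbf 1_{\{N_0>r\}}\,\mu_s$, *and* $N_{A,B}=N_0-r$ *holds a.e. for these measures.*
- **(S4)** $N_{A,B}\le r-N_0$ *holds* $\mathbf 1_{\{0<N_0<r\}}\,\rho_{s,ac}$*-a.e.*
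- **(S5)** $N_{A,B}\le r$ *holds* $\rho_{s,s}$*-a.e.*

### 1.2. Previous work

For two edges with the standard interface condition, simplicity of the singular spectrum is Kac's theorem [K]. Other proofs are due to Gilbert [G] and Simon [S]. The standard condition on $n$ edges was treated in [SW14]. Related multiplicity bounds in different settings appear in [M, LM].

The only proof of Theorem A known to me is the one in [SW24]. It quotes (S1) from [GT] and proves the rest in two parts.

- For (S2) and (S3), it puts $(A,B)$ in a normal form and inverts $A+BM_0$ by Schur complements. It then takes boundary limits using Poltoratski's theorem on ratios of Cauchy transforms [P], and proves a rank identity for the limit. The case $r=n$ is handled separately.
- For (S4) and (S5), it proves a perturbation lemma for multiplicities of selfadjoint relations. For (S4) it also constructs, by induction, interface conditions of all intermediate ranks satisfying (D4), and applies (S2) to each.

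Liaw and Treil [LT] proved "vector mutual singularity" for additive finite rank perturbations. This was extended to trace class perturbations in [LST]. Simonov and Woracek mention [LT] as a possible alternative approach that had not been carried out.

### 1.3. What is new

Our proof uses none of the steps in the two items above. It has no case distinctions, and on the singular spectrum it needs only positive Poisson integrals.

Given Herglotz functions $M,\tilde M$ with measures $\Omega,\tilde\Omega$, define a common reference measure $\sigma$ and Borel densities $0\le W,\tilde W\le I$ by
$$
\sigma=\lambda+(1+t^2)\operatorname{tr}(\Omega+\tilde\Omega),\qquad
(1+t^2)\,\Omega=W\sigma,\qquad (1+t^2)\,\tilde\Omega=\tilde W\sigma .
$$
At each point of $\mathbb R$ put
$$
V=\operatorname{ran}W,\quad \tilde V=\operatorname{ran}\tilde W,\qquad
k=\dim V,\quad\tilde k=\dim\tilde V,\quad q=\dim BV .
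$$
We prove the following more general statement, in which $M$ need not be diagonal and (D4) is not assumed.

**Theorem B.** *Let $M,\tilde M$ be Herglotz functions. Suppose that a $J$-unitary matrix $w$ as in (3) maps the graph of $M(z)$ onto the graph of $\tilde M(z)$ for all nonreal $z$. Put $r=\operatorname{rank}B$. Then $\tilde k=k$ holds $\lambda$-a.e., and*
$$
k-q\ \le\ \tilde k\ \le\ (k-q)+(r-q)\qquad\sigma_s\text{-a.e.} \tag{4}
$$

In the setting of Theorem A, condition (D4) gives $q=\min(k,r)$, and (4) then contains (S2)–(S5). Section 4, which is not needed for this, shows that (D5) can be dropped and that (D4) cannot.

Several ingredients have precedents. Identity (7) below, and its use for the absolutely continuous spectrum, are in [GT]. Part (b) of the Lemma is a version of vector mutual singularity, and deducing it from a matrix $A_2$-type bound is the idea of [LT]. There the bound comes from a two-weight estimate for the Cauchy transform; here it comes from the triangle inequality. The matrix $Q$ in part (a) is the shorted operator of Krein and Anderson [A]. We prove everything we need about these ingredients.

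## 2. Classical tools

We use three standard facts, all of which are also background in [SW24].

**(F1) Fatou's theorem** (see [GT]). A Herglotz function has finite limits $M(x+i0)$ for $\lambda$-a.e. $x$.

**(F2) Differentiation of measures** [Ma, Ch. 2]. Let $\sigma$ be a locally finite positive measure on $\mathbb R$, let $F$ be a bounded Borel matrix function, and let $I_h=(x-h,x+h)$. As $h\downarrow0$,
$$
\frac1{\sigma(I_h)}\int_{I_h}\|F-F(x)\|\,d\sigma\to0\quad\sigma\text{-a.e.},\qquad
\frac{\sigma(I_h)}{2h}\to\infty\quad\sigma_s\text{-a.e.}
$$

**(F3) The Titchmarsh–Kodaira formula.** The measures $\mu$ and $\rho$ are scalar spectral measures of $L_0$ and $L_{A,B}$. Moreover $N_0=\operatorname{rank}(d\Omega_0/d\mu)$ holds $\mu$-a.e., and $N_{A,B}=\operatorname{rank}(d\Omega_w/d\rho)$ holds $\rho$-a.e. For completeness, §4.1 contains a proof.

We need (F2) in its Poisson form. Take $\sigma$ as in §1.3. For $z=x+iy$ with $y>0$, set
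$$
\mathcal PF(z)=\int\frac{y\,F(t)}{(t-x)^2+y^2}\,d\sigma(t),\qquad p=\mathcal P1\ge\pi .
$$
Then, for bounded Borel $F$ and $y\downarrow0$,
$$
\mathcal PF(z)/p(z)\to F(x)\quad\sigma\text{-a.e.},\qquad p(z)\to\infty\quad\sigma_s\text{-a.e.} \tag{5}
$$
Indeed, on $I_\delta$ the Poisson kernel is a positive superposition of the indicators of $I_h$, $h\le\delta$. So, given $\varepsilon>0$, a small enough $I_\delta$ contributes at most $\varepsilon p$ to $\mathcal P\|F-F(x)\|$. Its complement contributes $O(y)$. This proves the first limit, and the second follows from $p(z)\ge\sigma(I_y)/(2y)$.

Write $Y=\operatorname{Im}M(z)$ and $\tilde Y=\operatorname{Im}\tilde M(z)$. By (1), $Y=\beta y+\mathcal PW$ and $\tilde Y=\tilde\beta y+\mathcal P\tilde W$. Hence
$$
Y/p\to W(x),\qquad \tilde Y/p\to\tilde W(x)\qquad\sigma\text{-a.e.} \tag{6}
$$

## 3. The proof

### 3.1. The lemma

**Lemma.** *Let $M,\tilde M$ be Herglotz functions, let $(A,B)$ satisfy (D3), and put $T=A+BM$. Suppose that*
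$$
\operatorname{Im}M=T^*(\operatorname{Im}\tilde M)\,T\qquad\text{on }\mathbb C\setminus\mathbb R. \tag{7}
$$
*Then:*

- **(a)** $\dim(\tilde V\cap\ker B^*)\le\dim(V\cap\ker B)$ *holds $\sigma$-a.e.*
- **(b)** $B^*\tilde V\perp V$ *holds $\sigma_s$-a.e.*
- **(c)** $k\le\tilde k$ *holds $\lambda$-a.e.*

*Proof.* (a) Let $\Pi(t)$ be the orthogonal projection onto $\ker\big(B^*\tilde W(t)^{1/2}\big)$. It is Borel, being the limit of $(I+j\tilde W^{1/2}BB^*\tilde W^{1/2})^{-1}$ as $j\to\infty$. The matrix $Q=\tilde W^{1/2}\Pi\tilde W^{1/2}$ satisfies
$$
0\le Q\le\tilde W,\qquad\operatorname{ran}Q=\tilde V\cap\ker B^*,\qquad B^*Q=0=QB .
$$
Therefore
$$
Y=T^*\tilde YT\ \ge\ T^*(\mathcal PQ)\,T=A^*(\mathcal PQ)A .
$$
Divide by $p$ and let $y\downarrow0$. By (5) and (6), $W\ge A^*QA$ holds $\sigma$-a.e. Hence
$$
V\supseteq\operatorname{ran}(A^*QA)=A^*(\tilde V\cap\ker B^*).
$$
By (D3), $A^*$ maps $\ker B^*$ injectively into $\ker B$. So it maps $\tilde V\cap\ker B^*$ injectively into $V\cap\ker B$.

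(b) Identity (7) at $z$ and at $\bar z$ says that, for all $u\in\mathbb C^n$,
$$
\|\tilde Y^{1/2}T(z)u\|=\|Y^{1/2}u\|=\|\tilde Y^{1/2}T(\bar z)u\| .
$$
Since $T(z)-T(\bar z)=2iBY$, the triangle inequality gives $\|\tilde Y^{1/2}BYu\|\le\|Y^{1/2}u\|$. That is,
$$
0\le YB^*\tilde YBY\le Y .
$$
Divide by $p^3$ and let $y\downarrow0$. By (5) and (6), $WB^*\tilde WBW=0$ holds $\sigma_s$-a.e. Hence $WB^*\tilde W=0$ there, which is (b).

(c) Divide (7) by $p$ and let $y\downarrow0$. By (F1) and (6), for $\lambda$-a.e. $x$,
$$
W(x)=T(x+i0)^*\,\tilde W(x)\,T(x+i0).
$$
So $\operatorname{rank}W(x)\le\operatorname{rank}\tilde W(x)$. ∎

### 3.2. Proof of Theorem B

We have $w(a,Ma)=(Ta,\tilde MTa)$ for all $a\in\mathbb C^n$. Since $w$ preserves $\operatorname{Im}\langle b,a\rangle$, identity (7) holds. The same reasoning applies to $w^{-1}$, and by (3) the first block rows of both $w$ and $w^{-1}$ satisfy (D3). So the Lemma applies to $(M,\tilde M,A,B)$ and to $(\tilde M,M,D^*,-B^*)$.

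Consequently (a) and (c) are equalities. Thus $\tilde k=k$ holds $\lambda$-a.e., and $\sigma$-a.e. we have
$$
\tilde k=\dim(\tilde V\cap\ker B^*)+\dim B^*\tilde V=(k-q)+\dim B^*\tilde V .
$$
The space $B^*\tilde V$ is orthogonal to $\ker B$, and by (b) it is $\sigma_s$-a.e. orthogonal to $V$. Since $\dim(V+\ker B)=q+n-r$, we get $0\le\dim B^*\tilde V\le r-q$. This proves (4). ∎

### 3.3. Proof of Theorem A

We first check that $A+BM_0(z)$ is invertible for nonreal $z$. If it annihilates $a$, then $w(a,M_0(z)a)=(0,v)$ for some $v$. Hence $\sum_l|a_l|^2\operatorname{Im}m_l(z)=0$, so $a_l=0$ on every genuine edge. By (3), $a=-B^*v$. Thus $v$ is orthogonal to the columns of $B$ belonging to genuine edges. These columns span $\operatorname{ran}B$ by (D4) and (D5), so $a=-B^*v=0$.

Now apply Theorem B to $M=M_0$ and $\tilde M=M_w$. Since $W$ is diagonal, $BV$ is spanned by $k$ distinct columns of $B$. So $q=\min(k,r)$ by (D4), and (4) becomes
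$$
\max(k-r,0)\ \le\ \tilde k\ \le\ |k-r|\qquad\sigma_s\text{-a.e.} \tag{8}
$$

It remains to read off the five statements. By (F3), $k$ and $\tilde k$ are representatives of $N_0$ and $N_{A,B}$. By the definition of the densities, $\mu\sim\mathbf 1_{\{k>0\}}\sigma$ and $\rho\sim\mathbf 1_{\{\tilde k>0\}}\sigma$. Hence
$$
\mu_s\sim\mathbf 1_{\{k>0\}}\sigma_s,\qquad
\rho_{s,ac}\sim\mathbf 1_{\{k>0,\ \tilde k>0\}}\sigma_s,\qquad
\rho_{s,s}\sim\mathbf 1_{\{k=0,\ \tilde k>0\}}\sigma_s .
$$
Since $\sigma_{ac}\sim\lambda$ and $\tilde k=k$ holds $\lambda$-a.e., we have (S1). The others follow from (8):

- On $\{k=r\}$ it gives $\tilde k=0$, which is (S2).
- On $\{k>r\}$ it gives $\tilde k=k-r>0$. So both measures in (S3) are equivalent to $\mathbf 1_{\{k>r\}}\sigma_s$, and (S3) holds.
- On $\{0<k<r\}$ it gives $\tilde k\le r-k$, which is (S4).
- On $\{k=0\}$ it gives $\tilde k\le r$, which is (S5). ∎

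## 4. Complements

### 4.1. A spectral model, and a proof of (F3)

Assume only (D3). Put $L=L_{A,B}$ and $T=A+BM_0$. Now $T$ need not be invertible, but the usual $\gamma$-field construction still produces a Herglotz function satisfying (7).

If $T(i)a=0$, then $\gamma(i)a\in\ker(L-i)=\{0\}$. So there is a linear map $G:\mathbb C^n\to H$ with $\gamma(i)=GT(i)$. Put $G(z)=\big(I+(z-i)(L-z)^{-1}\big)G$. We claim that
$$
\gamma(z)=G(z)T(z),\qquad z\in\mathbb C\setminus\mathbb R. \tag{9}
$$
Let $f=\gamma(z)a$, $h=(i-z)(L-i)^{-1}f$ and $g=f+h$. Then
$$
(g,ig)-(f,zf)=(h,\ ih+(i-z)f)\in L .
$$
This element has boundary values annihilated by $(A,B)$. Adding them to $(a,M_0(z)a)$ shows that $g=\gamma(i)a'$ for some $a'$ with $T(i)a'=T(z)a$. Thus $g=GT(z)a$. The same element of $L$ equals $(h,\ zh+(i-z)g)$, so $h=(i-z)(L-z)^{-1}g$. Hence $f=g-h=G(z)T(z)a$, which proves (9).

Let $E$ be the spectral measure of the operator part of $L$, extended by zero on $\operatorname{mul}L$. Let $\tilde M$ be the Herglotz function (1) with data
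$$
\tilde\alpha=0,\qquad\tilde\beta=G^*(I-E(\mathbb R))G,\qquad\tilde\Omega=G^*E(\cdot)G .
$$
The spectral theorem gives $\operatorname{Im}\tilde M(z)=(\operatorname{Im}z)\,G(z)^*G(z)$. By (2) and (9), identity (7) holds with $M=M_0$.

Since $S$ is simple, the spaces $\operatorname{ran}\gamma(z)=\ker(S^*-z)$ span a dense subspace of $H$. By (9), the isometry $\mathbf 1_\Delta u\mapsto E(\Delta)Gu$ therefore extends to a unitary map from $L^2(\tilde\Omega)$ onto $E(\mathbb R)H$. It carries multiplication by $t$ to the operator part of $L$. So $\operatorname{tr}\tilde\Omega$ is a scalar spectral measure of $L$, and the multiplicity is the rank of the density of $\tilde\Omega$.

If $T$ is invertible, then (7) forces $\operatorname{Im}\tilde M=\operatorname{Im}M_w$, so $\tilde\Omega=\Omega_w$. This proves (F3) for $L_{A,B}$, and taking $w=I$ proves it for $L_0$.

### 4.2. Condition (D5) is unnecessary

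**Corollary.** *Assume (D3) and (D4), and let $\rho$ be any scalar spectral measure of $L_{A,B}$. Then (S1)–(S5) hold.*

*Proof.* We may assume that (D5) fails, so that $k<r$ and $q=k$ a.e. Apply the Lemma to $M_0$ and the function $\tilde M$ of §4.1. As in §3.2, parts (a) and (b) give
$$
\tilde k\le(k-q)+(r-q)=r-k\qquad\sigma_s\text{-a.e.}
$$
The lower bound in (8) is now trivial. So (8) holds, and (S2)–(S5) follow as before.

The Cayley transforms of $L_0$ and $L_{A,B}$ agree on $\operatorname{ran}(S+i)$, which has finite codimension. Unitary operators with trace class difference have unitarily equivalent absolutely continuous parts [BK]. This gives (S1). ∎

An eigenvalue of $L_0$ or of $L_{A,B}$ is an atom of $\sigma_s$, and there $k$ and $\tilde k$ are the dimensions of the two eigenspaces. So (8) also contains the separate theorem on point spectrum, [SW24, Theorem 4.1].

### 4.3. Condition (D4) is necessary

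Suppose that $(A,B)$ satisfies (D3), but that some $r$ columns of $B$, indexed by a set $\Lambda$, are linearly dependent. Take $-d^2/dt^2$ on $[0,\pi]$ for $l\in\Lambda$ and on $[0,1]$ for $l\notin\Lambda$. Impose Dirichlet conditions at the outer endpoints, and use the boundary values $(u(0),u'(0))$.

All edges are genuine, so $A+BM_0$ is invertible by the argument in §3.3. At the eigenvalue $x=1$ of $L_0$ we have $k=r>q$. By (4), $\tilde k(1)\ge1$, so (S2) fails. Thus an interface condition satisfies (S1)–(S5) for every choice of edges if and only if it satisfies (D4).

## References

[A] W. N. Anderson, Jr., *Shorted operators*, SIAM J. Appl. Math. 20 (1971), 520–525.

[BHS] J. Behrndt, S. Hassi, H. de Snoo, *Boundary Value Problems, Weyl Functions, and Differential Operators*, Birkhäuser, 2020.

[BK] M. Sh. Birman, M. G. Krein, *On the theory of wave operators and scattering operators*, Dokl. Akad. Nauk SSSR 144 (1962), 475–478.

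[DHMS] V. Derkach, S. Hassi, M. Malamud, H. de Snoo, *Boundary relations and their Weyl families*, Trans. Amer. Math. Soc. 358 (2006), 5351–5400.

[G] D. J. Gilbert, *On subordinacy and spectral multiplicity for a class of singular differential operators*, Proc. Roy. Soc. Edinburgh Sect. A 128 (1998), 549–584.

[GT] F. Gesztesy, E. Tsekanovskii, *On matrix-valued Herglotz functions*, Math. Nachr. 218 (2000), 61–138.

[K] I. S. Kac, *Spectral multiplicity of a second-order differential operator and expansion in eigenfunctions*, Izv. Akad. Nauk SSSR Ser. Mat. 27 (1963), 1081–1112.

[LM] N. Levi, T. Malinovitch, *Spectral multiplicity bounds for Jacobi operators on star-like graphs*, arXiv:2504.11628.

[LST] C. Liaw, E. Saksman, S. Treil, *Analysis of the singular spectrum for general perturbations*, arXiv:2608.22563.

[LT] C. Liaw, S. Treil, *Matrix measures and finite rank perturbations of self-adjoint operators*, J. Spectr. Theory 10 (2020), 1173–1210; arXiv:1806.08856.

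[M] M. M. Malamud, *On singular spectrum of finite-dimensional perturbations (toward the Aronszajn–Donoghue–Kac theory)*, Dokl. Math. 100 (2019), 358–362.

[Ma] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[P] A. Poltoratski, *Boundary behavior of pseudocontinuable functions*, St. Petersburg Math. J. 5 (1994), 389–406.

[S] B. Simon, *On a theorem of Kac and Gilbert*, J. Funct. Anal. 223 (2005), 109–115.

[SW14] S. Simonov, H. Woracek, *Spectral multiplicity of selfadjoint Schrödinger operators on star-graphs with standard interface conditions*, Integral Equations Operator Theory 78 (2014), 523–575.

[SW24] S. Simonov, H. Woracek, *Local spectral multiplicity of selfadjoint couplings with general interface conditions*, Integral Equations Operator Theory 96 (2024), Article 18. Theorem numbers refer to the arXiv version.
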